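# The high-energy stopping distance of jets in a strongly coupled anisotropic plasma

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how far a light quark of large energy $E$ can travel in the anisotropic $\mathcal N=4$ plasma of Mateos and Trancanelli, at any anisotropy $a$ and any charge density. The quark is described by a falling string created at a point. We prove bounds that hold for every initial depth and velocity profile, and construct strings that match them. At an angle $\psi<\pi/2$ to the beam, the maximum stopping distance is $\log E/(a\cos\psi)+O(1)$, so the usual power law is lost. In the transverse plane the $E^{1/3}$ law survives. Its coefficient is fixed by the enthalpy to within $1.2\%$. At equal entropy density, a strongly anisotropic plasma therefore lets transverse jets travel farther than an isotropic one.

## 1 Introduction

The quark-gluon plasma made at RHIC and the LHC is strongly coupled, and at early times it distinguishes the beam direction from the transverse plane. Energetic partons lose energy as they cross it. The largest distance that a parton of given energy can cover is a simple measure of this quenching.

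In gauge/gravity duality a light quark pair is an open string that falls into a black brane. In the isotropic plasma the maximum stopping distance was found to scale as $E^{1/3}$ [1, 2], and the numerical study [2] gave $0.526\,(E/\sqrt\lambda T^4)^{1/3}$. Ficnar and Gubser [3] raised the coefficient to $0.624$ with strings whose endpoints carry finite momentum. They argued that such strings are optimal, restricting attention to motions without snapback. The distance is very sensitive to the initial conditions [4], and to our knowledge no upper bound has been proved for general ones.

The anisotropic background was constructed in [5] and given a charge in [6]. Müller and Yang [7] computed stopping distances in it from null geodesics at a fixed ratio of momentum to energy. Geodesic methods remain in use for other media [8, 9]. Bitaghsir Fadafan and Morad [10] evolved a two-parameter family of strings numerically. They found stronger quenching along the beam, shorter distances than in the isotropic plasma in every direction, and effective energy exponents rising from $0.376$ to $0.666$ with the anisotropy.

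Two earlier observations suggest a different behavior at high energy. The $u^2$ term in the metric near the boundary changes the ultrarelativistic drag on a heavy quark, except in the transverse plane [11]. Also, the stopping exponent in $d$ dimensions, $(d-2)/(d+2)$, tends to zero as $d\to2$, where the blackening factor has just such a term [12].

Here we treat all initial velocity profiles at once. Let $R(E,\psi)$ be the maximum stopping distance of a falling string at angle $\psi$ to the beam. For $a>0$ and $0\le\psi<\pi/2$ we prove

$$
R(E,\psi)=\frac{1}{a\cos\psi}\,\log\frac{E}{\sqrt\lambda\,a}+O(1),\qquad E\to\infty. \tag{1.1}
$$

For the transverse plane, let $s$, $\mu$ and $n$ be the entropy density, chemical potential and charge density, and define

$$
Ts+\mu n=\frac{\pi^2}{2}N_c^2T_*^4,\qquad L_E=\Big(\frac{E}{\sqrt\lambda\,T_*^4}\Big)^{1/3}.
$$

For every $a\ge0$ we prove

$$
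0.6237\le\liminf_{E\to\infty}\frac{R(E,\pi/2)}{L_E}\le\limsup_{E\to\infty}\frac{R(E,\pi/2)}{L_E}\le0.631. \tag{1.2}
$$

The lower bounds adapt the construction of [3]. The upper bounds are the main new step, and (1.2) shows that the isotropic value of [3] is optimal to within $1.2\%$. We also show that shooting the string toward the boundary does not restore a power law along the beam.

Section 2 collects what we need about the background. Section 3 derives inequalities for the string motion. Section 4 uses them to obtain the stopping distances, and Section 5 concludes.

## 2 Anisotropic background

With the AdS radius set to one, the string-frame metric of [5, 6] is

$$
\begin{aligned}
ds^2&=\frac1{u^2}\Big(-h\,dt^2+dx^2+dy^2+\mathcal H\,dz^2+\frac{du^2}{\mathcal F}\Big)\\
&=-A^2dt^2+B^2(dx^2+dy^2)+C^2dz^2+dr^2 .
\end{aligned}\tag{2.1}
$$

Here $h=\mathcal F\mathcal B$ and $\mathcal H=e^{-\phi}$, where $\phi$ is the dilaton. The axion is $az$, and $r$ is the proper distance from the horizon $u=u_H$. A prime denotes $d/dr=-u\sqrt{\mathcal F}\,\partial_u$. We write

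$$
\alpha=A'/A,\qquad \beta=B'/B=\sqrt{\mathcal F},\qquad \gamma=C'/C,\qquad \kappa=a/2 .
$$

We take any regular solution with $a\ge0$, $T>0$ and $\mathcal F=\mathcal B=\mathcal H=1$ at $u=0$, with the usual boundary expansion in $u$ and $\log u$. Constants in our estimates may depend on the background but never on the string.

The Einstein-frame Laplacian acts on a function $Y(u)$ as

$$
\Box Y=-\frac{u^5e^{7\phi/4}}{\sqrt{\mathcal B}}\,\partial_u\Phi_Y,\qquad
\Phi_Y=-\frac{\mathcal F\sqrt{\mathcal B}\,e^{-5\phi/4}}{u^3}\,\partial_uY .
$$

Put $S=a^2e^{7\phi/2}u^2$ and $q=Q^2e^{5\phi/2}u^6$, where $Q$ is the charge parameter of [6]. The dilaton equation and the $tt$, $xx$ and $zz$ Einstein equations give

$$
\Box\phi=S,\quad \Box\log A=4+\frac q3+\frac S4,\quad \Box\log B=4-\frac q6+\frac S4,\quad \Box\log C=4-\frac q6-\frac S4 . \tag{2.2}
$$

The flux $\Phi_Y$ is a positive multiple of $Y'$. At the horizon it vanishes for $\log B$ and $\log C$, and it equals $2\pi Te^{-5\phi_H/4}u_H^{-3}$ for $\log A$. Integrating the equations for $\log(A/B)$, $\log(B/C)$ and $\log(AC)$ outward gives

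$$
\alpha>\beta\ge\gamma>-\alpha,\qquad \beta>0 \tag{2.3}
$$

everywhere outside the horizon. In particular $h$ decreases with $u$, and $\mathcal H$ does not decrease.

### 2.1 The enthalpy and the region near the boundary

The thermodynamic quantities are [6]

$$
s=\frac{N_c^2e^{-5\phi_H/4}}{2\pi u_H^3},\qquad n=\frac{N_c^2Q}{8\pi^2},\qquad \mu=Q\int_0^{u_H}\sqrt{\mathcal B}\,e^{3\phi/4}u\,du .
$$

Integrating $\Box\log(A/B)=q/2$ up to the boundary gives the familiar radial identity $\Phi_{\log(A/B)}(0)=4\pi^2(Ts+\mu n)/N_c^2$. Hence

$$
\partial_uh=-4mu^3\big(1+O(u^2)\big),\qquad m=(\pi T_*)^4 . \tag{2.4}
$$

Expanding (2.2) also gives

$$
\mathcal F=1+\tfrac{11}{24}a^2u^2+O(u^4\log u),\qquad \mathcal H=1+\kappa^2u^2+O(u^4\log u).
$$

It follows that $\alpha,\beta,\gamma\to1$ at the boundary, with

$$
\alpha-\beta=2mu^4\big(1+O(u^2)\big),\qquad \alpha-\gamma=\kappa^2u^2+O(u^4\log u). \tag{2.5}
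$$

For $a>0$ the leading terms of the derivatives are $\alpha'\simeq-\frac{11}{24}a^2u^2$ and $\gamma'\simeq\frac1{24}a^2u^2$. For $a=0$ one has $\mathcal F=h$ and $\alpha'\simeq-6mu^4$. Comparing with (2.5), for small $u$,

$$
0<\alpha'+\alpha^2\le\alpha\beta\quad(a\ge0),\qquad 0<\gamma'+\gamma^2\le\alpha\gamma\quad(a>0). \tag{2.6}
$$

Below, $u_1$ is a small depth that does not depend on $E$.

## 3 Falling strings in the anisotropic background

As in [10], the string is a classical probe that couples only to the metric (2.1). We use conformal gauge, with $0\le\sigma\le\pi$ and Neumann conditions at both ends. Subscripts $\pm$ denote the derivatives $\partial_\tau\pm\partial_\sigma$. The equations of motion say that $X_+$ is parallel transported along $\partial_-$, and $X_-$ along $\partial_+$.

At $\tau=0$ the string sits at the point $t=0$, $\vec x=(x,y,z)=0$, $u=u_c$. Its velocity $X_\tau(0,\sigma)$ is any smooth field of future null vectors compatible with the boundary conditions. The pair is back to back, meaning that $\sigma\to\pi-\sigma$ sends $\vec x\to-\vec x$. The midpoint $\sigma=\pi/2$ then stays at $\vec x=0$.

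We call the string *falling* if $u_\tau(0,\sigma)\ge0$ for all $\sigma$. This is the class considered in [2, 10] and in Section 3.2 of [3]. Part of the worldsheet may collapse onto a null curve, which is how finite endpoint momentum appears in this gauge [3]. The energy $E$ of the quark is given by

$$
\mathcal E\equiv\frac{2\pi E}{\sqrt\lambda}=\int_0^{\pi/2}A^2t_\tau\,d\sigma\Big|_{\tau=0}. \tag{3.1}
$$

Take the closure of the set of positions $\vec x$ reached outside the horizon by falling strings of energy $E$. We define $R(E,\psi)$ as the largest $|\vec x|$ in this set at angle $\psi$ to the $z$ axis.

We extend the solution to all $\sigma$ by reflection at the ends, so that $t$ and $u$ are even and $\pi$-periodic. For a worldsheet point $P$, let $\Delta(P)$ be its past triangle in the $(\tau,\sigma)$ plane. Parallel transport keeps $X_\pm$ future null. Thus $\Delta(P)$ lies outside the horizon whenever $P$ does, and $|\vec x|\le t$.

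### 3.1 Inequalities on the worldsheet

By symmetry we may take $P$ in the half $0\le\sigma\le\pi/2$. Let $\ell_P$ be the null segment that runs from $P$ into the past, toward larger $\sigma$, until it meets the midpoint or the line $\tau=0$. In both cases its starting point has $\vec x=0$. Its extent in $\tau$ is at most $\pi/2$.

**(I)** *For every $P$, $\ \int_{\ell_P}A^2\,dt\le\mathcal E$.*

The energy one-form $A^2(t_\tau\,d\sigma+t_\sigma\,d\tau)$ is closed and vanishes along $\sigma=0$ and $\sigma=\pi/2$. Complete $\ell_P$ to a curve across the half strip, using the other past null segment from $P$ and, where needed, pieces of $\tau=0$. The integral over this curve is $\mathcal E$. On the null pieces the form equals $A^2|dt|$, and on $\tau=0$ it is positive. This proves (I).

The next two statements are forms of the classical maximum principle for the wave operator in two dimensions. Let $f$ be a function with $f_{+-}\le0$ on $\Delta(P)$.

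**(II)** *If $f_\tau\le0$ at $\tau=0$, then $f_\pm\le0$ on $\Delta(P)$. Hence $f(P)\le f(P')$ for all $P'\in\Delta(P)$.*

Indeed, $f_+$ does not increase along $\partial_-$, $f_-$ does not increase along $\partial_+$, and both equal $f_\tau$ initially.

**(III)** *If $f_\tau\le KA^2t_\tau$ at $\tau=0$, with a constant $K\ge0$, then $f(P)\le f(P')+K\mathcal E$ for all $P'\in\ell_P$.*

To see this, write $f(P)-f(P')=\int f_-\,d\tau$ along $\ell_P$. At each point, $f_-$ is at most the initial value of $f_\tau$ at the foot $\sigma_0=\sigma-\tau$ of the $\partial_+$ line through that point. Along $\ell_P$ we have $|d\sigma_0|=2\,d\tau$, so the feet fill an interval of length at most $\pi$. The integral of $A^2t_\tau$ over such an interval is at most $2\mathcal E$, which gives (III).

### 3.2 Test functions

For a function $f$ on spacetime, the equations of motion give $f_{+-}=\nabla^2f(X_+,X_-)$, where $\nabla^2f$ is the Hessian. Suppose that in the orthonormal frame $(t;x,y,z,r)$ the Hessian is $\mathrm{diag}(-\lambda_0,M)$, with $M$ a symmetric $4\times4$ matrix. Since $X_\pm$ are future null,

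$$
\|M\|\le\lambda_0\quad\Longrightarrow\quad f_{+-}\le0 . \tag{3.2}
$$

We need three kinds of function. A dot denotes the derivative of $g$ with respect to its argument.

- For $f=r$: $\ \lambda_0=\alpha$ and $M=\mathrm{diag}(\beta,\beta,\gamma,0)$.
- For $f=A\,g(t)$: $\ \lambda_0=Ag\alpha^2-\ddot g/A$ and $M=Ag\,\mathrm{diag}(\alpha\beta,\alpha\beta,\alpha\gamma,\alpha'+\alpha^2)$.
- For $f=b(r)\,g(z)$: $\ \lambda_0=gb'\alpha$, and the nonzero entries of $M$ are

$$
M_{xx}=M_{yy}=gb'\beta,\quad M_{zz}=gb'\gamma+\frac{b\ddot g}{C^2},\quad M_{rr}=gb'',\quad M_{zr}=\frac{\dot g\,(b'-b\gamma)}{C}. \tag{3.3}
$$

By (2.3), $f=r$ satisfies (3.2) everywhere. Then (II) shows that a falling string has

$$
u_\pm\ge0,\qquad u\le u(P)\ \text{ on }\Delta(P). \tag{3.4}
$$

For $g\ge0$ and $u\le u_1$, the inequalities (2.6) show that $f_{+-}\le0$ in each of the following cases:

$$
f=A\,g(t),\qquad 0\le\ddot g\le A^2\alpha(\alpha-\beta)\,g; \tag{3.5}
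$$

$$
f=C\,g(z),\qquad 0\le\ddot g\le C^2\gamma(\alpha-\gamma)\,g,\qquad a>0. \tag{3.6}
$$

By (2.5), the coefficient of $g$ is $2mu^2(1+O(u^2))$ in (3.5) and $\kappa^2+O(u^2\log u)$ in (3.6). This difference is the origin of the two stopping laws.

The region $u\ge u_1$ adds only a bounded distance.

**(IV)** *If a falling string has $|z|\le Z_1$ wherever $u\le u_1$, then $|z|\le Z_1+D$ everywhere. The constant $D$ depends only on $u_1$ and the background. The same holds for any transverse coordinate.*

Choose a smooth $j(z)\ge0$ that vanishes for $|z|\le Z_1$, obeys $j\ge|z|-Z_1-1$, and has first and second derivatives bounded independently of $Z_1$. For $u\ge u_1$, the quantity $\alpha-\max(\beta,|\gamma|)$ has a positive lower bound and the Hessian of $j$ is bounded. So $f=r+\epsilon j(z)$ has $f_{+-}\le0$ there, for a fixed small $\epsilon$. For $u\le u_1$ the added term vanishes on the string, along with its derivatives.

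By (II), $f$ does not increase along null lines. From a point with $u>u_1$, follow such a line back to $u=u_1$ or to $\tau=0$, where $f\le r(u_1)$. This gives $\epsilon j\le r(u_1)$, which proves (IV).

### 3.3 Endpoints that follow null geodesics

For lower bounds we use the strings of [3], written in conformal gauge. Let the initial velocity be a constant null vector with $A^2t_\tau=2\mathcal E/\pi$ for $0\le\sigma\le\sigma_1$. On $[\sigma_1,\pi/2]$, turn it smoothly into the inward radial direction at fixed $t_\tau$.

By uniqueness, the solution in the triangle $|\sigma|+\tau\le\sigma_1$ is the null geodesic with that tangent, and $\tau$ is its affine parameter. The endpoint follows this geodesic until $\int A^2dt=2\mathcal E\sigma_1/\pi$. Since $\sigma_1$ can be close to $\pi/2$, the endpoint can trace any null geodesic arc with $\int A^2dt<\mathcal E$.

Consider a geodesic of unit energy and momenta $p_\perp,p_z\ge0$ that starts horizontally at $u_c$. The function $\Pi=1/h-p_\perp^2-p_z^2/\mathcal H$ vanishes at $u_c$ and increases with $u$. The geodesic therefore falls to the horizon, and

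$$
x_\perp=\int_{u_c}^{u_H}\frac{p_\perp\,du}{\sqrt{\mathcal F\Pi}},\qquad
z=\int_{u_c}^{u_H}\frac{p_z\,du}{\mathcal H\sqrt{\mathcal F\Pi}},\qquad
\int A^2dt=\int_{u_c}^{u_H}\frac{du}{u^2\sqrt{\mathcal F\Pi}} . \tag{3.7}
$$

The integrands are finite at the horizon, where $\mathcal F\Pi=1/\mathcal B$.

## 4 Stopping distance in the anisotropic background

### 4.1 Directions out of the transverse plane

Let $a>0$. We first bound $|z|$ for an arbitrary falling string. Take $u_1$ so small that

$$
k(u)\equiv C^2\gamma(\alpha-\gamma)\ge\kappa^2\Big(1-\frac{u}{4u_1}\Big),\qquad A\ge \frac C2\qquad(u\le u_1).
$$

Fix a point $P$ with $u(P)\le u_1$, and put $Z=|z(P)|$. By (3.4), all of $\Delta(P)$ lies in $u\le u_1$.

The function $g=\cosh(\kappa z/2)$ satisfies (3.6), and $Cg$ has non-positive initial derivative. By (II) and the monotonicity of $\mathcal H$, every point of $\Delta(P)$ has $u\le2u_1e^{-\kappa(Z-|z|)/2}$. Therefore, on $\Delta(P)$,

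$$
k(u)\ge\kappa^2-\delta(z),\qquad \delta(z)=\frac{\kappa^2}{2}\min\big(1,e^{-\kappa(Z-|z|)/2}\big),\qquad \int_0^Z\delta\,dz\le\kappa .
$$

We can now use a better test function. Let $g$ be the even solution of $\ddot g=(\kappa^2-\delta)g$ with $g(0)=1$. It satisfies (3.6) on $\Delta(P)$.

To estimate $g$ for $z\ge0$, set $d=\kappa\tanh\kappa z-\dot g/g$. Then $d(0)=0$ and $\dot d=\delta-d\,(\kappa\tanh\kappa z+\dot g/g)$, with $\dot g\ge0$. Hence

$$
0\le d(z)\le2\int_0^z\delta(w)\,e^{-\kappa(z-w)}dw,\qquad \int_0^Zd\,dz\le2 .
$$

It follows that $e^{-2}\cosh\kappa z\le g\le\cosh\kappa z$ on $[0,Z]$.

By (II), $C\,g(z)\ge C(P)\,g(Z)\ge g(Z)/u(P)$ along $\ell_P$. This curve is null, so $A^2dt\ge AC\,|dz|\ge\frac12C^2|dz|$. It runs from $z=0$ to $|z|=Z$, and (I) gives

$$
\mathcal E\ge\frac{g(Z)^2}{2u(P)^2}\int_0^Z\frac{dz}{g^2}\ge\frac{e^{-4}\sinh aZ}{2a\,u(P)^2}. \tag{4.1}
$$

Combining this with (IV), every falling string is confined to the slab

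$$
|z|\le\frac1a\log\frac{\mathcal E}{a}+O(1). \tag{4.2}
$$

This is the upper bound in (1.1).

For the lower bound, use (3.7) with $p_\perp/p_z$ between $\tan\psi/\mathcal H(u_H)$ and $\tan\psi$. Then $p_z$ is bounded away from zero. Near the boundary $\partial_u\Pi=2\kappa^2p_z^2u\,(1+O(u))$, so $\Pi=\kappa^2p_z^2(u^2-u_c^2)(1+O(u))$. As $u_c\to0$,

$$
z=\frac1\kappa\log\frac1{u_c}+O(1),\qquad \int A^2dt=O(u_c^{-2}), \tag{4.3}
$$

uniformly in the ratio $p_\perp/p_z$. Taking $u_c^2$ to be a sufficiently large constant times $1/\mathcal E$ makes the geodesic accessible, and gives $z=a^{-1}\log\mathcal E+O(1)$.

Finally, $x_\perp/z$ equals $p_\perp/p_z$ times a weighted average of $\mathcal H$, which lies in $[1,\mathcal H(u_H)]$. By continuity, some ratio in the chosen interval makes the endpoint cross the horizon at exactly the angle $\psi$. This proves (1.1).

### 4.2 The transverse plane

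Now let $a\ge0$, and define

$$
I_k(\zeta)=\int_\zeta^1\frac{w^k\,dw}{\sqrt{1-w^4}},\qquad I_0(0)=1.311029,\qquad I_2(0)=0.599070 .
$$

For $p_z=0$, equation (2.4) gives $\Pi=m(u^4-u_c^4)(1+O(u^2))$. As $u_c\to0$, the integrals (3.7) become

$$
x_\perp\simeq\frac{I_0(0)}{\sqrt m\,u_c},\qquad \int A^2dt\simeq\frac{I_2(0)}{\sqrt m\,u_c^3}.
$$

Since $(\mathcal E/m)^{1/3}=2^{1/3}L_E/\pi$, eliminating $u_c$ gives the coefficient

$$
\frac{2^{1/3}}{\pi}\,\frac{I_0(0)}{I_2(0)^{1/3}}=0.62370\ldots
$$

This is the constant of [3], and it gives the lower bound in (1.2).

For the upper bound we estimate the time that any falling string can spend in $u\le u_1$. The argument has three steps.

**Step 1: the midpoint falls quickly.** We claim that a midpoint with $u\le u_1$ has

$$
t\le\sqrt2\,u . \tag{4.4}
$$

Consider $\xi=2(|\vec x|^2+u^2)-t^2$ on the part of the string where $u\le u_1$ and $t\le2u_1$. This part contains the past triangle of each of its points. Let $\hat g$ be $u^2$ times the metric (2.1), and let $W=-\hat g(X_+,X_-)$. In terms of $\hat g$, the equations of motion give

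$$
\xi_{+-}-\frac{u_+\xi_-+u_-\xi_+}{u}=\hat\nabla^2\xi(X_+,X_-)+4\mathcal FW .
$$

The Christoffel symbols of $\hat g$ and the gradient of $\xi$ are $O(u_1)$. All components of $X_\pm$ are $O(t_\pm)$. Thus, up to terms $O(u_1^2)\,t_+t_-$,

$$
\hat\nabla^2\xi(X_+,X_-)=4(\vec x_+\!\cdot\vec x_-+u_+u_-)-2t_+t_-,\qquad \mathcal FW=t_+t_--\vec x_+\!\cdot\vec x_--u_+u_- .
$$

The right side of the equation for $\xi$ is therefore $(2+O(u_1^2))\,t_+t_-\ge0$. In terms of $\eta_\pm=\xi_\pm/u$, this reads

$$
\partial_-\eta_+\ge\frac{u_+}{u}\,\eta_-,\qquad \partial_+\eta_-\ge\frac{u_-}{u}\,\eta_+ .
$$

The coefficients are non-negative by (3.4), and $\eta_\pm=4u_\tau\ge0$ initially. Gronwall's inequality for the negative parts gives $\eta_\pm\ge0$, so $\xi>0$.

At the midpoint $\vec x=0$, and $\xi>0$ is (4.4). By continuity the midpoint cannot reach $t=2u_1$ while $u\le u_1$, so the restriction on $t$ can be dropped.

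**Step 2: comparison with an ordinary differential equation.** Write $v=1/A\ge u$, with initial value $v_c$. Fix $m_1<m$, and choose $\theta<1$ with $m_1/\theta^2<m$. Take $u_1$ so small that $A^2\alpha(\alpha-\beta)\ge2m_1v^2/\theta^2$ for $u\le u_1$. Put $G=\mathcal Ev_c+2$, and solve

$$
\ddot g_j=2m_1y^2g_j\quad(j=0,1),\qquad y=\max\big(v_cg_0,\ g_1/G\big), \tag{4.5}
$$

with $g_0(0)=\dot g_1(0)=1$ and $\dot g_0(0)=g_1(0)=0$. The function $y(t)$ increases and diverges at a finite time $t_\infty$. We claim that

$$
u(P)\le u_1\quad\Longrightarrow\quad t(P)<t_\infty . \tag{4.6}
$$

Suppose that $t<t_\infty$ and $v\ge\theta y(t)$ on $\Delta(P)$ up to some value of $\tau$. This is true for small $\tau$. In that region both $Ag_0$ and $Ag_1$ satisfy (3.5). Applying (II) to $Ag_0$ gives $v\ge v_cg_0$.

Applying (III) to $Ag_1$, with $K=v_c$, bounds it at any point by $\mathcal Ev_c$ plus its value at the start $P_0$ of the corresponding null segment. That value is zero if $P_0$ lies on $\tau=0$. Otherwise $P_0$ is a midpoint, and $t(P_0)\le\sqrt2\,v(P_0)$ by (4.4). On $[0,t(P_0)]$ we have $\ddot g_1\le2m\,v(P_0)^2g_1$, so $g_1\le\sqrt2\,t$ there when $u_1$ is small. Hence $Ag_1\le2$ at $P_0$. In both cases $v\ge g_1/G$.

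We have improved the assumption $v\ge\theta y$ to $v\ge y$. Since $v$ is bounded on the compact set $\Delta(P)$, this also keeps $t$ away from $t_\infty$. By continuity in $\tau$, the assumption holds on all of $\Delta(P)$, which proves (4.6).

**Step 3: the blow-up time.** Regard $v_c$ and $G$ as independent positive parameters. Rescaling $y$ sets $m_1=1$, and rescaling time then gives

$$
t_\infty(cv_c,G/c^2)=t_\infty(v_c,G)/c\qquad(c>0). \tag{4.7}
$$

Define $\Lambda(G)=t_\infty(1,G)/G^{1/3}$ for $m_1=1$. Restoring the parameters,

$$
t_\infty\le\Big(\frac{G}{m_1v_c}\Big)^{1/3}\sup\Lambda . \tag{4.8}
$$

We first show that $\log\Lambda$ is concave in $\log G$. Solve (4.5) by Picard iteration, starting from $g_0=1$ and $g_1=t$. Sums, products, maxima and positive integrals preserve log-convexity. So at fixed $t$, each iterate of $y$ is log-convex in $(\log v_c,\log G)$.

The iterates increase, and they stay bounded exactly when $t<t_\infty$. Hence $\{t_\infty>1\}$ is a convex set in these variables. By (4.7), $\log t_\infty>l$ holds exactly when $(\log v_c+l,\log G-2l)$ lies in this set. Thus $\log t_\infty$ is concave, and so is $\log\Lambda$.

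Next we compute $\Lambda$ at three points. Set $m_1=v_c=1$ and $G=I_2(\zeta)$. At first $y=g_0$ and $\dot y^2=y^4-1$. The ratio $g_1/g_0=\int dt/g_0^2$ increases, and it reaches $G$ when $y=1/\zeta$, at time $I_0(\zeta)$. From then on $y=g_1/G$. It still obeys $\ddot y=2y^3$, but its velocity has jumped by $\zeta/G$. Integrating to $y=\infty$,

$$
t_\infty=I_0(\zeta)+\zeta\int_0^1\frac{dw}{\sqrt{1+\nu w^4}},\qquad \nu=\Big(\sqrt{1-\zeta^4}+\frac{\zeta^3}{G}\Big)^2-1 .
$$

The integrals follow from their Taylor series, the last one expanded about $\nu=0$ or $\nu=1$:

| $\zeta$ | $G$ | $\nu$ | $t_\infty$ | $\Lambda$ |
|---|---|---|---|---|
| 0.5 | 0.55683 | 0.42261 | 1.28970 | 1.5676 |
| 0.6 | 0.52494 | 0.80749 | 1.26566 | 1.5690 |
| 0.7 | 0.47806 | 1.52557 | 1.22301 | 1.5641 |

The middle value is the largest, so by concavity the maximum lies between the outer two points. The two gaps in $\log G$ are $0.0590$ and $0.0935$. On each gap, $\log\Lambda$ lies below the extension of its chord over the other gap. The resulting bounds are

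$$
1.5690\Big(\frac{1.5690}{1.5641}\Big)^{0.631}<1.5722,\qquad 1.5690\Big(\frac{1.5690}{1.5676}\Big)^{1.587}<1.5713 .
$$

Allowing for rounding, $\sup\Lambda<1.573$.

We can now complete the bound. If $v_c\ge\mathcal E^{-1/2}$, in any fixed units, then $G/v_c=\mathcal E(1+o(1))$, and (4.8) gives $t_\infty\le(1.573+o(1))(\mathcal E/m_1)^{1/3}$.

If $v_c<\mathcal E^{-1/2}$, then $G=O(\mathcal E^{1/2})$. The function $Y=g_1/G$ obeys $\ddot Y\ge2m_1Y^3$, so $\dot Y^2\ge G^{-2}+m_1Y^4$. This gives $t_\infty=O(G^{1/2})=O(\mathcal E^{1/4})$, which is smaller.

Since $|\vec x|\le t$, statements (4.6) and (IV) give $|\vec x_\perp|\le(1.573+o(1))(\mathcal E/m_1)^{1/3}$ at every point of every falling string. Letting $m_1\to m$ after $E\to\infty$ gives the coefficient $1.573\cdot2^{1/3}/\pi<0.631$. This proves (1.2).

### 4.3 Strings shot toward the boundary

Strings with outward initial velocity can travel farther than falling ones [3]. We now drop the condition $u_\tau\ge0$ and show that, for $a>0$, the largest $|z|$ reached still obeys

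$$
\frac2a\log\mathcal E-O(1)\le z_{\max}\le K_0\log\mathcal E+O(1), \tag{4.9}
$$

with a constant $K_0$ that depends on the background.

For the lower bound, create the string at a fixed depth on the rising branch of a geodesic with $p_\perp=0$. Both branches obey (4.3), with $u_c$ now the turning point. The distance doubles up to $O(1)$, while the energy needed at most doubles.

For the upper bound we need a test function that works at all depths. Take $f=b(r)\cosh\epsilon z$, with

$$
b'=A\,e^{u^2/2u_H^2},\qquad b=1/u_H\ \text{ at the horizon}.
$$

Then $b''=b'(\alpha-\beta u^2/u_H^2)\ge0$. By (2.3) and (3.3), condition (3.2) holds if

$$
\Big[b'(\alpha-|\gamma|)-\frac{\epsilon^2b}{C^2}\Big]\,\frac{b'\beta u^2}{u_H^2}\ \ge\ \frac{\epsilon^2(b'-b\gamma)^2}{C^2}, \tag{4.10}
$$

with the bracket positive.

Near the boundary $b=1/u+O(1)$ and $b'-b\gamma=O(1)$. For small $\epsilon$ both factors on the left are then of order $u$, while the right side is $O(\epsilon^2u^2)$. Near the horizon the two factors are of order $1$ and $r^2$, while the right side is $O(\epsilon^2r^2)$. In between, (2.3) and compactness apply. So (4.10) holds everywhere for some fixed $\epsilon>0$.

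Initially $f_\tau=b'r_\tau\le2A^2t_\tau$, so (III) gives $f\ge f(P)-2\mathcal E$ on $\ell_P$. Suppose that $|z(P)|\ge1/\epsilon$ and $f(P)>4\mathcal E$. Then $b>\mathcal E$ on the part of $\ell_P$ with $|z|\le1/\epsilon$. For large $\mathcal E$ this part is close to the boundary, where $AC\ge b^2/2$. Statement (I) now gives $\mathcal E\ge\mathcal E^2/2\epsilon$, which is false for large $\mathcal E$.

Hence either $|z|<1/\epsilon$ or $\cosh\epsilon z\le4\mathcal Eu_H$. This proves (4.9) with $K_0=1/\epsilon$.

### 4.4 Comparison with the isotropic plasma

Outside the transverse plane, (1.1) shows that the ratio of the anisotropic to the isotropic stopping distance tends to zero like $E^{-1/3}\log E$. This holds for every $a>0$, however small, and whether the comparison is made at equal temperature or at equal entropy density. The leading term does not depend on $T$ or $\mu$.

In the transverse plane, (1.2) shows that at high energy the ratio is the cube root of the inverse ratio of the enthalpies $Ts+\mu n$, up to a factor between $1/1.012$ and $1.012$. To this accuracy, charge and anisotropy act only through the enthalpy.

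For the neutral plasma, let $s_0=\pi^2N_c^2T^3/2$, with $T$ the temperature of the anisotropic plasma. To the same accuracy,

$$
\frac{R_{\rm aniso}}{R_{\rm iso}}\simeq\Big(\frac{s_0}{s}\Big)^{1/3}\ \ \text{at equal temperature},\qquad
\frac{R_{\rm aniso}}{R_{\rm iso}}\simeq\Big(\frac{s}{s_0}\Big)^{1/9}\ \ \text{at equal entropy density}.
$$

Since $1.012^9<1.12$, the second ratio exceeds one at high energy whenever $s>1.12\,s_0$. This condition is met at large anisotropy, where $s/s_0$ grows as $(a/T)^{1/3}$ [5]. The shortening in all directions reported in [10] therefore does not extend to the maximum distance at high energy. The sign we find agrees with the geodesic calculation of [7].

## 5 Conclusions

We have bounded the motion of all back-to-back falling strings created at a point in the anisotropic plasma, with or without charge. They remain in a slab of half-width $a^{-1}\log E+O(1)$ around the transverse plane, and they reach its faces, up to a bounded distance, at every fixed angle $\psi<\pi/2$. In the transverse plane they travel up to between $0.6237$ and $0.631$ times $(E/\sqrt\lambda T_*^4)^{1/3}$. No direction has an exponent above $1/3$, so the larger exponents fitted in [10] can describe only a finite range of energies.

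These results concern classical probe strings at large $E$ in a fixed background. The remainders are not uniform as $a\to0$ or $\psi\to\pi/2$, and we make no claim about values at a particular energy such as $100$ GeV. We have not closed the $1.2\%$ gap in (1.2). For strings shot outward, we have not found the sharp coefficient in (4.9) or a transverse bound.

## References

1. S. S. Gubser, D. R. Gulotta, S. S. Pufu and F. D. Rocha, *Gluon energy loss in the gauge-string duality*, arXiv:0803.1470.
2. P. M. Chesler, K. Jensen, A. Karch and L. G. Yaffe, *Light quark energy loss in strongly-coupled N=4 supersymmetric Yang-Mills plasma*, arXiv:0810.1985.
3. A. Ficnar and S. S. Gubser, *Finite momentum at string endpoints*, arXiv:1306.6648.
4. R. Morad and W. A. Horowitz, *Strong-coupling jet energy loss from AdS/CFT*, arXiv:1409.7545.
5. D. Mateos and D. Trancanelli, *The anisotropic N=4 super Yang-Mills plasma and its instabilities*, arXiv:1105.3472; see also arXiv:1106.1637.
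6. L. Cheng, X.-H. Ge and S.-J. Sin, *Anisotropic plasma at finite U(1) chemical potential*, arXiv:1404.5027.
7. B. Müller and D.-L. Yang, *Light probes in a strongly coupled anisotropic plasma*, arXiv:1210.2095.
8. Y.-Q. Zhao and Z.-R. Zhu, *Holographic light-quark energy loss in a spinning plasma*, arXiv:2606.26598.
9. H. Zhu, K. Ma and Z.-q. Zhang, *Holographic light quark jet quenching in flavor resolved QCD plasmas*, arXiv:2608.04541.
10. K. Bitaghsir Fadafan and R. Morad, *Jets in a strongly coupled anisotropic plasma*, arXiv:1710.06417.
11. M. Chernicoff, D. Fernández, D. Mateos and D. Trancanelli, *Drag force in a strongly coupled anisotropic plasma*, arXiv:1202.3696.
12. P. Arnold and D. Vaman, *Jet quenching in hot strongly coupled gauge theories simplified*, arXiv:1101.2689.
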